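\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\dket}[1]{\vert #1 \rangle\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\nS}{\mathsf{S}}
\newcommand{\nL}{\mathsf{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bV}{\mathbb{V}}

\begin{document}
\begin{frontmatter}
\title{Teleportation in Gaussian noisy channels optimized over all signals
and all protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the largest fidelity with which a pure state of unknown
displacement can be teleported by twin beams that have crossed a thermal or
squeezed-thermal channel. The optimization runs over all signal states,
Gaussian or not, and over all deterministic protocols based on local operations
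and classical communication, including non-Gaussian ones and collective ones
on many modes. The optimum is attained by Gaussian signals, and by no others,
with the Braunstein--Kimble scheme and local Gaussian unitaries. The proof rests
on a sharp inequality between the $L^r$ norm of a characteristic function and the
Schatten $p$ norm of the operator, which we establish for $2<r<p/(p-1)$ and which
is saturated by thermal states. Finally, we optimize over all Gaussian sources
of entanglement and obtain a limit set by the channel alone.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:intro}
Quantum teleportation transfers an unknown state by means of shared
entanglement and classical messages \cite{bennett}. In the optical scheme of
Braunstein and Kimble (BK) \cite{bk} the entanglement is carried by a twin beam
(TWB), which must travel to the two parties and is degraded on the way. The
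parties have little control over the noise of the line, but they may choose
both the signals that carry the information and the operations performed
in their laboratories. One would like to know how much can be gained from these
two choices.
\par
Olivares, Paris and Rossi \cite{opr} considered a TWB in a squeezed-thermal
bath. They kept the BK protocol fixed, optimized over squeezed signals, and found
the fidelity $(1+4\Sigma_2\Sigma_3)^{-1}$, where $\Sigma_2^2$ and $\Sigma_3^2$
are the variances of the two squeezed quadratures of the shared state. Later work
has enlarged one choice at a time. For the BK protocol, Caves and W\'odkiewicz
maximized the fidelity over all pure signals \cite{caves}. For coherent signals,
Gaussian protocols were optimized in Refs.~\cite{fiurasek,adesso05,mari,liuzzo};
in particular, Mari and Vitali \cite{mari} solved the problem for symmetric
Gaussian resources, leaving non-Gaussian operations aside. The restriction
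matters, since heralded photon subtraction does raise the fidelity
\cite{opatrny}. In the absence of entanglement, the optimum over arbitrary
operations is the classical benchmark of Ref.~\cite{hammerer}.
\par
In this paper we carry out both optimizations together, with no Gaussian
assumption on either. We prove that, with $m$ noisy TWBs, an $m$-mode pure state
of completely unknown displacement cannot be teleported with fidelity above
\begin{equation}\label{main}
F_{\max}=\frac{1}{(1+\nu)^m}\,,\qquad \nu=\min\{1,\,4\Sigma_2\Sigma_3\}\,,
\end{equation}
by any local operations and classical communication (LOCC). Every Gaussian
signal reaches this value, and every non-Gaussian one stays strictly below it.
The fidelity found in Ref.~\cite{opr} within a one-parameter family is thus the
global optimum, for as long as the shared state is entangled.
\par
Several related problems are known to have Gaussian solutions. These include the
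entanglement of formation of Gaussian states \cite{giedke,adesso26} and the
asymptotic entanglement cost of Gaussian states and channels \cite{gao1}. Closer
to our method, De Palma found the sharp Schatten-norm bounds on the one-mode Husimi
function \cite{depalma}, and Gao and Adesso, in a study of R\'enyi optimizers and
channel simulation, showed that Gaussian vectors maximize the output Schatten norms of
Gaussian maps \cite{gao2}. For a Gaussian signal our estimate (\ref{window}) below is
a statement of this kind, and we claim no novelty for that case of it. An arbitrary
signal leads to a non-Gaussian map, and we handle it through the norm of the Weyl transform
from the Schatten class of index $p$ to $L^r$. This norm is finite for $2\le r\le p/(p-1)$.
Its value is known on the three edges of that region: for $r=2$ from
Plancherel's identity, for $p=1$ from Lieb's work \cite{lieb}, and for $r=p/(p-1)$ from
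the recent theorem of Qiu and Xiong \cite{qiu}. We find it in the whole interior,
where, to our knowledge, it had not been determined.
\par
Section \ref{s:twb} describes the noisy TWB and reduces it to a pure one.
The inequality for characteristic functions is proved in section \ref{s:norm},
and is applied to teleportation in section \ref{s:tele}. In section
\ref{s:source} the TWB is compared with other Gaussian sources. Section
\ref{s:concl} closes the paper.

\section{Twin beam in a squeezed thermal channel}\label{s:twb}
We adopt the model of Ref.~\cite{opr}. Each mode of a TWB with squeezing
parameter $\lambda\ge0$ is damped at rate $\Gamma$, for a time $t$, by its own
bath with $n_{\rm th}$ thermal and $n_{\rm s}$ squeezed photons. Let $x_j,y_j$
be the quadratures of mode $j=1,2$, with vacuum variance $1/4$, and let
$x_\pm=(x_1\pm x_2)/\sqrt2$, $y_\pm=(y_1\pm y_2)/\sqrt2$. The evolved Wigner
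function is a product of centered Gaussians in $x_+,y_+,x_-,y_-$, whose
variances are, in this order,
\begin{equation}\label{sigma}
\begin{aligned}
\Sigma_1^2&=\tfrac14e^{2\lambda-\Gamma t}+D_+^2\,,&\qquad
\Sigma_2^2&=\tfrac14e^{-2\lambda-\Gamma t}+D_-^2\,,\\
\Sigma_3^2&=\tfrac14e^{-2\lambda-\Gamma t}+D_+^2\,,&
\Sigma_4^2&=\tfrac14e^{2\lambda-\Gamma t}+D_-^2\,,
\end{aligned}
\end{equation}
with
\begin{equation}\label{dpm}
D_\pm^2=\tfrac14(1+2n_{\rm th})
\left(\sqrt{1+n_{\rm s}}\pm\sqrt{n_{\rm s}}\right)^2\left(1-e^{-\Gamma t}\right).
\end{equation}
The sender (Alice) and the receiver (Bob) share $m$ copies of this state.
\par
We write a pure shared state as $\dket{C}=\sum_n\ket{n}\otimes C\ket{n}$, where
$\ket n$ runs over the $m$-mode Fock basis. The singular values of $C$ are the
Schmidt coefficients, so the Schatten norms $\|C\|_p=(\Tr|C|^p)^{1/p}$ are
unchanged by local unitaries. With $\nu$ as in equation (\ref{main}), $m$ pure
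TWBs with squeezing parameter $-\frac12\log\nu$ correspond to
\begin{equation}\label{cnu}
C_\nu=(1-x^2)^{m/2}\,x^{\hat n}\,,\qquad x=\frac{1-\nu}{1+\nu}\,,
\end{equation}
where $\hat n$ is the total photon number of $m$ modes. For $\nu=1$ this is the
projector on the vacuum.
\par
We now use the decomposition of Ref.~\cite{giedke}. Let both parties squeeze
their modes, multiplying $x_j$ by $\sqrt{\Sigma_2/\Sigma_3}$ and dividing $y_j$ by
the same factor. The variances of $x_-$ and $y_+$ both become
$\Sigma_2\Sigma_3\ge\nu/4$. Those of $x_+$ and $y_-$ are at least
$1/(16\Sigma_2\Sigma_3)$, by the uncertainty relation, and at least
$\Sigma_2\Sigma_3$, because $\Sigma_1\ge\Sigma_3$ and $\Sigma_4\ge\Sigma_2$. Hence they
are at least $1/(4\nu)$. Since $\nu/4$ and $1/(4\nu)$ are the corresponding variances
of $\dket{C_\nu}$, the excess can be produced by random local displacements. The
shared state is therefore a mixture of normalized pure states $\dket C$ satisfying
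\begin{equation}\label{mix}
\|C\|_p\le\|C_\nu\|_p\qquad(1\le p\le2)\,,
\end{equation}
in fact with equality. Our upper bound will use no other property of the resource.

\section{Characteristic functions and Schatten norms}\label{s:norm}
For $z\in\mathbb{C}^m$ let $D(z)$ be the displacement operator and
$\chi_X(z)=\Tr[XD(z)]$ the characteristic function of an operator $X$.
Integrals and $L^r$ norms refer to the measure $dz\equiv d^{2m}z/\pi^m$. The map
$X\mapsto\chi_X$ then extends to a unitary map from Hilbert--Schmidt operators
to $L^2$,
\begin{equation}\label{planch}
\Tr[X^\dag X']=\int dz\,\overline{\chi_X}\,\chi_{X'}\,,
\end{equation}
and it sends $e^{-2\theta\hat n}$ to a multiple of $\exp\{-|z|^2/(2\tanh\theta)\}$.
The aim of this section is the following result. {\em Let $1<p<2$, $\theta>0$ and
\begin{equation}\label{r}
r=1+\frac{\tanh\theta}{\tanh[(p-1)\theta]}\,.
\end{equation}
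Then, for any number of modes and any operator $X$ with $\|X\|_p<\infty$,}
\begin{equation}\label{sharp}
\|\chi_X\|_r\le\frac{\|\chi_G\|_r}{\|G\|_p}\,\|X\|_p\,,\qquad G=e^{-2\theta\hat n}\,.
\end{equation}
\par
We shall prove the dual inequality for characteristic functions of the form
polynomial times Gaussian, by induction on the degree. The general idea of deriving
a sharp norm from a second-order condition comes from complex
hypercontractivity \cite{janson}. The comparison of Schatten Hessians in two directions
differing by a factor $i$, by means of a Hermitian block operator and of
the function $R$ below, appears in Ref.~\cite{qiu}. The combination (\ref{G}),
which selects a finite temperature, and the induction are the additional
ingredients.
\par
Let $q=p/(p-1)>2$ and $s=r/(r-1)\in(1,2)$ be the conjugate exponents, and put
\begin{equation}
\kappa=s-1\,,\quad \vartheta=(p-1)\theta\,,\quad \mu=\tanh\vartheta\,,\quad
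R(\tau)=\frac{\tanh[(q-1)\tau]}{\tanh\tau}\,.
\end{equation}
The function $R$ is even. For $\tau>0$ it decreases from $q-1$ to $1$, since its
logarithmic derivative $2(q-1)/\sinh[2(q-1)\tau]-2/\sinh 2\tau$ is negative.
Equation (\ref{r}) reads $r=1+R(\vartheta)$, that is
\begin{equation}\label{EL}
\kappa\,R(\vartheta)=1\,.
\end{equation}
In particular, each $r\in(2,q)$ corresponds to exactly one $\theta$.
\par
Let $g(z)=e^{-|z|^2/2\mu}$. To a complex polynomial $h$ in the real coordinates
$\xi_1,\dots,\xi_{2m}$ of $z$ we associate the operator $V_h$ with characteristic
function $hg$, and the two norms
\begin{equation}
\nS(h)=2^{1/q}\,\|V_h\|_q\,,\qquad \nL(h)=\|hg\|_s\,.
\end{equation}
Fix $h\neq0$. For a real function $\Phi$ on polynomials, we define derivatives along
$u$ by $\Phi(h+\epsilon u)=\Phi(h)+\epsilon\Phi'[u]+\frac12\epsilon^2\Phi''[u]+o(\epsilon^2)$,
with $\epsilon$ real. Both norms are differentiable at $h$, so $\Phi'[u]$ is
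real-linear in $u$, and $\Phi'[h]=\Phi(h)$. The existence of the second derivatives
that we need is checked below. With $\partial_l=\partial/\partial\xi_l$ and the
Ornstein--Uhlenbeck operator $\cN=-\nabla^2+(s/\mu)\,\xi\cdot\nabla$, we set
\begin{align}
\cG\Phi&=\sum_{l=1}^{2m}\Big(\Phi''[\partial_lh]+\kappa\,\Phi''[i\partial_lh]\Big)
-2\,\Phi'[\cN h]\,,\label{G}\\
\cE\Phi&=\sum_{l=1}^{2m}\Big(\kappa\,\Phi'[\partial_lh]^2+\Phi'[i\partial_lh]^2\Big)\,.
\end{align}
We are going to show that, at every $h\ne0$,
\begin{equation}\label{two}
\cG\nL+\frac{\cE\nL}{\nL}\;\le\;0\;\le\;\cG\nS+\frac{\cE\nS}{\nS}\,.
\end{equation}
Both expressions are homogeneous in $h$, so in each case we may take the
relevant norm equal to one.
\par
{\em The Lebesgue norm.} Let $d\gamma=g^s\,dz$ and $\ell(h)=s^{-1}\int d\gamma\,|h|^s$.
Since $h\ne0$ almost everywhere, we may write $\nabla h/h=U+iW$ with real vectors
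$U$ and $W$. For $\delta>0$ and $w_\delta=(|h|^2+\delta)^{s/2-1}$, integration by
parts gives
\begin{equation}
\int d\gamma\,w_\delta\,\re(\bar h\,\cN h)=
\int d\gamma\,w_\delta\left(|\nabla h|^2-(2-s)\frac{|h|^4|U|^2}{|h|^2+\delta}\right).
\end{equation}
The left side is at most $\int d\gamma\,|h|^{s-1}|\cN h|<\infty$, and the bracket on
the right lies between $\kappa|\nabla h|^2$ and $|\nabla h|^2$. As $\delta\to0$,
monotone convergence shows that $\int d\gamma\,|h|^s(|U|^2+|W|^2)$ is finite.
Dominated convergence then gives
\begin{equation}\label{l1}
\ell'[\cN h]=\int d\gamma\,|h|^s\left(\kappa|U|^2+|W|^2\right).
\end{equation}
For complex $w$ we have
$|1+\epsilon w|^s-1-s\epsilon\,\re w=\frac s2\epsilon^2[\kappa(\re w)^2+(\im w)^2]+o(\epsilon^2)$,
and the left side is bounded in modulus by a constant times $\epsilon^2|w|^2$ for all
$\epsilon$ and $w$. We may therefore expand under the integral sign, obtaining
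\begin{equation}\label{l2}
\begin{aligned}
\sum_l\ell''[\partial_lh]&=\int d\gamma\,|h|^s\left(\kappa|U|^2+|W|^2\right),\\
\sum_l\ell''[i\partial_lh]&=\int d\gamma\,|h|^s\left(|U|^2+\kappa|W|^2\right).
\end{aligned}
\end{equation}
When $\nL(h)=1$, the measure $|h|^sd\gamma$ is a probability, and $\ell'[i\partial_lh]$
is the mean of $-W_l$. Equations (\ref{l1}) and (\ref{l2}) and the Schwarz inequality give
\begin{equation}
\cG\ell=-(1-\kappa^2)\int d\gamma\,|h|^s|W|^2\le-(1-\kappa^2)\sum_l\ell'[i\partial_lh]^2\,.
\end{equation}
Since $\nL'=\ell'$ and $\nL''=\ell''-\kappa(\ell')^2$, we get $\cG\nL\le-\cE\nL$, which is
the first half of (\ref{two}).
\par
{\em The Schatten norm.} Consider one of the modes, with annihilation operator $a$.
Call its complex coordinate $\zeta=\xi_1+i\xi_2$, and let $\partial$, $\bar\partial$ be the
derivatives with respect to $\zeta$, $\bar\zeta$. The usual correspondence rules are
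\begin{equation}\label{rules}
\begin{aligned}
2\partial\chi_X&=\chi_{\{a^\dag,X\}}\,,&\qquad 2\bar\partial\chi_X&=-\chi_{\{a,X\}}\,,\\
\bar\zeta\chi_X&=-\chi_{[a^\dag,X]}\,,& \zeta\chi_X&=-\chi_{[a,X]}\,.
\end{aligned}
\end{equation}
They show that $V_h$ is a finite combination of products of ladder operators with
$e^{-2\vartheta\hat n}$. It thus remains of trace class after multiplication by
further ladder operators. On two copies of the Hilbert space, with $a$ acting on each, define
\begin{equation}
\bV_u=\begin{pmatrix}0&V_u\\V_u^\dag&0\end{pmatrix},\qquad
Z=\begin{pmatrix}\mathbb{I}&0\\0&-\mathbb{I}\end{pmatrix},\qquad \bV=\bV_h\,,
\end{equation}
so that $\nS(h)=\|\bV\|_q$, $Z\bV Z=-\bV$ and $\bV_{iu}=iZ\bV_u$. Let
\begin{equation}
Y=\{a,\bV\}+\frac1\mu[a,\bV]=Y_1+iY_2\,,\qquad
Q=\{a^\dag,Y\}+\frac\kappa\mu[a^\dag,Y]\,,
\end{equation}
with $Y_1$ and $Y_2$ Hermitian. We have $g\bar\partial h=(\bar\partial+\zeta/2\mu)(gh)$ and
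$g\partial h=(\partial+\bar\zeta/2\mu)(gh)$. By (\ref{rules}), $V_{\bar\partial h}$ and
$V_{\partial h}$ are then the upper right blocks of $-Y/2$ and $Y^\dag/2$, whence
\begin{equation}\label{dirs}
\bV_{i\partial_1h}=Y_2\,,\quad \bV_{i\partial_2h}=-Y_1\,,\quad
\bV_{\partial_1h}=-iZY_2\,,\quad \bV_{\partial_2h}=iZY_1\,.
\end{equation}
The contribution of this mode to $g\,\cN h$ is
\[
\Big(-2\partial+\frac\kappa\mu\bar\zeta\Big)(g\bar\partial h)+
\Big(-2\bar\partial+\frac\kappa\mu\zeta\Big)(g\partial h)\,,
\]
so its contribution to $\bV_{\cN h}$ is $(Q+Q^\dag)/2$.
\par
Choose an orthonormal eigenbasis $e_j$ of $\bV$, with eigenvalues $\omega_j$, such that
$Ze_j=\pm e_{\bar\jmath}$ and $\omega_{\bar\jmath}=-\omega_j$. We take the plus sign
outside the kernel, and eigenvectors of $Z$ inside it. Let $f(\omega)=\omega|\omega|^{q-2}$,
$f_j=f(\omega_j)$ and
\begin{equation}
L^\pm_{jk}=\frac{f_j\pm f_k}{\omega_j\pm\omega_k}\,,\qquad
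\sigma_{jk}=\omega_j+\omega_k\,,\qquad \eta_{jk}=\frac{\omega_j-\omega_k}{\mu}\,,
\end{equation}
where $L^\pm_{jk}=(q-1)|\omega_k|^{q-2}$ if the denominator vanishes. The arrays $L^\pm$
are symmetric, nonnegative and bounded. In this basis
\begin{equation}
Y_{jk}=a_{jk}\,(\sigma_{jk}-\eta_{jk})\,.
\end{equation}
Here $a_{jk}$ is well defined if $\omega_j\ne0$ or $\omega_k\neq0$, because the range of
$\bV$ lies in the domain of $a$ and $a^\dag$. If both eigenvalues vanish, then $Y_{jk}=0$
and the pair is omitted from the sums.
\par
For $q>2$ the function $\phi(h)=q^{-1}\Tr|\bV_h|^q$ is twice differentiable
\cite{potapov}, and
\begin{equation}\label{hess}
\phi'[u]=\Tr[f(\bV)\bV_u]\,,\qquad \phi''[u]\ge\sum_{jk}L^-_{jk}\,|(\bV_u)_{jk}|^2\,.
\end{equation}
For matrices the second relation is an equality, the Daleckii--Krein formula
\cite{bhatia}. To obtain it here, let $P$ project on finitely many $e_j$. By the
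pinching inequality, $\Tr|\bV+\epsilon\bV_u|^q$ is at least
$\Tr|P(\bV+\epsilon\bV_u)P|^q$ plus the sum of $|\omega_j+\epsilon(\bV_u)_{jj}|^q$ over the
remaining $j$, with equality at $\epsilon=0$. The last sum is convex in $\epsilon$, so
it suffices to use the matrix formula and let $P$ increase to the identity.
\par
We now insert (\ref{dirs}) in (\ref{hess}). Using $L^-_{\bar\jmath k}=L^+_{jk}$ and
$|(Y_1)_{jk}|^2+|(Y_2)_{jk}|^2=\frac12(|Y_{jk}|^2+|Y_{kj}|^2)$, we find
\begin{equation}\label{s2}
\sum_{l=1}^2\phi''[\partial_lh]\ge\sum_{jk}L^+_{jk}|Y_{jk}|^2\,,\qquad
\sum_{l=1}^2\phi''[i\partial_lh]\ge\sum_{jk}L^-_{jk}|Y_{jk}|^2\,.
\end{equation}
The contribution of the mode to $\phi'[\cN h]$ is
\begin{align}
\re\Tr[f(\bV)Q]&=\re\sum_{jk}\overline{a_{jk}}\,Y_{jk}
\Big[f_j+f_k-\frac\kappa\mu(f_j-f_k)\Big]\nonumber\\
&=\sum_{jk}|a_{jk}|^2(\sigma_{jk}-\eta_{jk})
\big(L^+_{jk}\sigma_{jk}-\kappa L^-_{jk}\eta_{jk}\big)\,.\label{s1}
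\end{align}
These sums converge absolutely, since $Y$, $af(\bV)$ and $f(\bV)a$ are Hilbert--Schmidt.
By (\ref{s2}) and (\ref{s1}), the mode contributes to $\cG\phi$ at least
\begin{equation}\label{factor}
\sum_{jk}|a_{jk}|^2\,\big(\sigma_{jk}^2-\eta_{jk}^2\big)\big(\kappa L^-_{jk}-L^+_{jk}\big)\,.
\end{equation}
\par
Every term of this sum is nonnegative. If $\omega_j\omega_k>0$, write
$\omega_j/\omega_k=e^{2\tau}$. Then $\eta_{jk}/\sigma_{jk}=\tanh\tau/\tanh\vartheta$ and
$L^-_{jk}/L^+_{jk}=R(\tau)$, so by (\ref{EL}) both brackets have the sign of
$\vartheta-|\tau|$. If $\omega_j\omega_k\le0$, then $|\eta_{jk}|\ge|\sigma_{jk}|$ and
$L^-_{jk}\le\max\{|\omega_j|,|\omega_k|\}^{q-2}\le L^+_{jk}$, so both brackets are nonpositive.
\par
We may thus keep only the terms $j=k$ and $j=\bar k$ with $\omega_k\ne0$. Their sum is
\[
[\kappa(q-1)-1]\sum_k|\omega_k|^{q-2}|Y_{kk}|^2+
(q-1-\kappa)\sum_k|\omega_k|^{q-2}|Y_{\bar kk}|^2\,,
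\]
where both coefficients are positive. When $\nS(h)^q=\sum_k|\omega_k|^q=1$, the Schwarz
inequality and (\ref{dirs}) bound the two sums from below by
\[
\Big|\sum_kf_kY_{kk}\Big|^2=\sum_{l=1}^2\phi'[i\partial_lh]^2\qquad\mbox{and}\qquad
\Big|\sum_kf_kY_{\bar kk}\Big|^2=\sum_{l=1}^2\phi'[\partial_lh]^2\,,
\]
respectively. Adding all the modes, we arrive at
\begin{equation}
\cG\phi\ge(q-1-\kappa)\sum_l\phi'[\partial_lh]^2+[\kappa(q-1)-1]\sum_l\phi'[i\partial_lh]^2\,.
\end{equation}
Since $\nS'=\phi'$ and $\nS''=\phi''-(q-1)(\phi')^2$, we get $\cG\nS\ge-\cE\nS$, which is
the second half of (\ref{two}).
\par
{\em Induction on the degree.} Let $\Pi_d$ be the finite-dimensional space of
polynomials of degree at most $d$, and let $K_d$ be the maximum of $\nS/\nL$ on its nonzero
elements. Suppose that $K_d>K_{d-1}$ for some $d\ge1$. Choose $K$ strictly between the two,
put $\Phi=\nS-K\nL$, and take $h_0\in\Pi_d$ with $\Phi(h_0)>0$. For $u\in\Pi_{d-1}$ we have
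\[
\Phi(h_0+u)\le\nS(h_0)+K\nL(h_0)-(K-K_{d-1})\,\nL(u)\,.
\]
Hence $\Phi$ attains its maximum on $h_0+\Pi_{d-1}$ at some $h$, with $\Phi(h)>0$.
The polynomials $\partial_lh$, $i\partial_lh$ and $\cN h-(sd/\mu)h$ belong to $\Pi_{d-1}$.
The first derivatives of $\Phi$ along them vanish, and the second derivatives in
(\ref{G}) are nonpositive. Therefore
\begin{equation}\label{neg}
\cG\Phi\le-\frac{2sd}{\mu}\,\Phi(h)<0\,.
\end{equation}
The vanishing of the first derivatives also implies $\cE\nS=K^2\cE\nL$. Since
$\nS(h)>K\nL(h)$, the inequalities (\ref{two}) give
\begin{equation}
\cG\Phi=\cG\nS-K\,\cG\nL\ge\left(\frac1{K\nL(h)}-\frac1{\nS(h)}\right)\cE\nS\ge0\,,
\end{equation}
contradicting (\ref{neg}). We conclude that $K_d=K_0$ for all $d$, that is
\begin{equation}\label{dual}
\|V_h\|_q\le c\,\|hg\|_s\,,\qquad c=\frac{\|H\|_q}{\|\chi_H\|_s}\,,\qquad
H=e^{-2\vartheta\hat n}\,.
\end{equation}
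\par
It remains to pass to the dual. If $\|X\|_p<\infty$, then $X$ is Hilbert--Schmidt, and
(\ref{planch}), (\ref{dual}) and H\"older's inequality give
$|\int dz\,\overline{hg}\,\chi_X|\le c\,\|hg\|_s\|X\|_p$. The functions $hg$ are the finite
combinations of Hermite functions, which are dense in the Schwartz space. Thus
$\|\chi_X\|_r\le c\,\|X\|_p$. Finally, $H=G^{p-1}$, and $\chi_H$ is proportional to
$\chi_G^{r-1}$ by (\ref{r}). It follows that
$\|H\|_q\|G\|_p=\Tr[HG]=\|\chi_H\|_s\|\chi_G\|_r$, so that $c=\|\chi_G\|_r/\|G\|_p$.
This completes the proof of (\ref{sharp}).
\par
For $\theta\to0$ we have $r\to q$, and the constant tends to the sharp
Hausdorff--Young constant $(p^{1/p}q^{-1/q})^m$ of Ref.~\cite{qiu}. For $p\to1$ at fixed
$r=2\beta$, $G$ tends to the vacuum and we meet Lieb's inequality \cite{lieb}. This states
that, for unit vectors $\psi,\psi'$ and $\beta>1$,
\begin{equation}\label{lieb}
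\int dz\,|\bra{\psi'}D(z)\ket\psi|^{2\beta}\le\beta^{-m}\,,
\end{equation}
and that, when $\psi'=\psi$, equality holds if and only if $\psi$ is Gaussian.

\section{Fully optimized teleportation}\label{s:tele}
Let $\psi$ be any normalized $m$-mode state, possibly entangled across the modes and
known to both parties. We write $\chi_\psi(z)=\bra\psi D(z)\ket\psi$. The information is
encoded in the amplitude of $\ket{\psi_\alpha}=D(\alpha)\ket\psi$, which has the density
$\mathcal P(\alpha)=(2\Delta^2)^{-m}e^{-|\alpha|^2/2\Delta^2}$ with respect to $d\alpha$,
as in Ref.~\cite{opr}. If $\rho_\alpha$ is the state delivered to Bob, the average
fidelity is
\begin{equation}
\overline F=\int d\alpha\,\mathcal P(\alpha)\,\bra{\psi_\alpha}\rho_\alpha\ket{\psi_\alpha}\,.
\end{equation}
A completely unknown amplitude corresponds to $\Delta\to\infty$.
\par
As a protocol we allow any trace-preserving map with countably many product Kraus
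operators $\bra{\varphi_i}\otimes B_i$. Here $\varphi_i$ is a vector for the signal and
Alice's share of the resource, and $B_i$ maps Bob's share to the output. We also allow
limits of sequences of such maps, in trace norm on each input state. This class
contains LOCC with arbitrary ancillas and any number of rounds, continuous outcomes being
obtained from finer and finer binning. The protocol may depend on $\psi$ and $\Delta$.
Our bound on $\overline F$ will not depend on the protocol, and so passes to the limits
by dominated convergence. Moreover, $\overline F$ is affine in the shared state, so it
suffices to consider a pure resource $\dket C$ obeying (\ref{mix}).
\par
Define $A_i$ by $\bra nA_i\ket v=\bra{\varphi_i}(\ket v\otimes\ket n)$. The channel from
signal to output has Kraus operators $B_iCA_i$. Trace preservation means that
\begin{equation}\label{tp}
\sum_i\|B_iCA_i\,v\|^2=\|C\|_2^2\,\|v\|^2
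\end{equation}
for all vectors $v$ and all Hilbert--Schmidt operators $C$. For any Hilbert--Schmidt
$T$ it follows that
\begin{equation}\label{mono}
\sum_i\|B_iCA_iT\|_p^2\le\|C\|_p^2\,\|T\|_2^2\qquad(1\le p\le2)\,.
\end{equation}
Indeed, for $p=2$ this is (\ref{tp}) summed over the columns of $T$. If $C$ has rank one,
each $B_iCA_iT$ has rank at most one, and the inequality holds for $p=1$ as well. The singular
value decomposition and the triangle inequality extend the case $p=1$ to all $C$. Complex
interpolation \cite{pisier}, applied to the linear map $C\mapsto(B_iCA_iT)_i$, gives the
intermediate values. Inequality (\ref{mono}) is a form of the known monotonicity of
pure-state entanglement under separable operations \cite{vidal,gheorghiu}.
\par
Next we bound the fidelity carried by a single Kraus operator. By (\ref{planch}),
$\bra{\psi_\alpha}X\ket{\psi_\alpha}$ is the symplectic Fourier transform of
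$\chi_X\overline{\chi_\psi}$. With $r=2(1+\nu)$ and $\beta=1+1/\nu$, Parseval's identity and
H\"older's inequality give
\begin{equation}\label{holder}
\int d\alpha\,|\bra{\psi_\alpha}X\ket{\psi_\alpha}|^2=\int dz\,|\chi_X|^2|\chi_\psi|^2
\le\beta^{-m/\beta}\,\Lambda_\nu(\psi)\,\|\chi_X\|_r^2\,,
\end{equation}
where
\begin{equation}
\Lambda_\nu(\psi)=\left(\beta^m\int dz\,|\chi_\psi|^{2\beta}\right)^{1/\beta}.
\end{equation}
By (\ref{lieb}), $\Lambda_\nu(\psi)\le1$, with equality only for Gaussian $\psi$.
\par
We now choose $p$ so that the optimizer of (\ref{sharp}) is the TWB itself. For $\nu<1$, let
\begin{equation}
\tanh\theta=\nu\,,\qquad \tanh[(p-1)\theta]=\frac{\nu}{1+2\nu}\,.
\end{equation}
Then $1<p<2$, equation (\ref{r}) holds, and $C_\nu$ is proportional to $G$. Hence
\begin{equation}\label{use}
\|\chi_X\|_r\le\|\chi_{C_\nu}\|_r\,\frac{\|X\|_p}{\|C_\nu\|_p}\,.
\end{equation}
For $\nu=1$ the same inequality holds with $p=1$, by (\ref{lieb}) and the singular value
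decomposition of $X$. From $|\chi_{C_\nu}|^2=\nu^{-m}e^{-|z|^2/\nu}$ we obtain
$\|\chi_{C_\nu}\|_r^2=\nu^{-m}\beta^{-m/(1+\nu)}$, and (\ref{holder}) becomes
\begin{equation}\label{window}
\int d\alpha\,|\bra{\psi_\alpha}X\ket{\psi_\alpha}|^2\le
\frac{\Lambda_\nu(\psi)}{(1+\nu)^m}\,\frac{\|X\|_p^2}{\|C_\nu\|_p^2}\,.
\end{equation}
\par
To take the distribution of amplitudes into account, we choose
$T=\int d\alpha\,\sqrt{\mathcal P(\alpha)}\,\ket{\psi_\alpha}\bra{\psi_\alpha}$. A Gaussian
integration gives
\begin{equation}\label{eps}
\|T\|_2^2=\int d\alpha\,\sqrt{\mathcal P(\alpha)}\,\bra{\psi_\alpha}T\ket{\psi_\alpha}
=\int dz\,e^{-|z|^2/8\Delta^2}|\chi_\psi|^2\equiv1-\varepsilon\,.
\end{equation}
Since $\int d\alpha\,\ket{\psi_\alpha}\bra{\psi_\alpha}=\mathbb I$, the vectors
$v_\alpha=\sqrt{\mathcal P(\alpha)}\,\psi_\alpha-T\psi_\alpha$ satisfy
$\int d\alpha\,\|v_\alpha\|^2=1-2\|T\|_2^2+\|T\|_2^2=\varepsilon$. Now
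\[
\overline F=\sum_i\int d\alpha\,\big|\bra{\psi_\alpha}B_iCA_iT\ket{\psi_\alpha}
+\bra{\psi_\alpha}B_iCA_i\ket{v_\alpha}\big|^2 .
\]
We apply Minkowski's inequality. The first term is controlled by (\ref{window}),
(\ref{mono}) and (\ref{mix}), and the second by (\ref{tp}). This yields our main result:
{\em for every pure signal $\psi$, every protocol and every $\Delta$,}
\begin{equation}\label{result}
\overline F^{\,1/2}\le\left[\frac{\Lambda_\nu(\psi)}{(1+\nu)^m}\right]^{1/2}+\varepsilon^{1/2}\,.
\end{equation}
\par
For each $\psi$, equation (\ref{eps}) shows that $\varepsilon\to0$ as $\Delta\to\infty$.
If $\psi$ has mean photon number $\bar n$, then (\ref{planch}) and (\ref{rules}) give
$\int dz\,|z|^2|\chi_\psi|^2\le2\bar n+m$, so that explicitly
\begin{equation}
\varepsilon\le\frac{2\bar n+m}{8\Delta^2}\,.
\end{equation}
The fidelity for a completely unknown amplitude is therefore at most
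$\Lambda_\nu(\psi)F_{\max}$. The same holds for the worst-case fidelity
$\inf_\alpha\bra{\psi_\alpha}\rho_\alpha\ket{\psi_\alpha}$, which does not exceed $\overline F$
for any $\Delta$. For non-Gaussian signals this bound is strictly below $F_{\max}$.
\par
Gaussian signals attain $F_{\max}$ for every $\alpha$. If $\nu<1$, the BK protocol teleports
the squeezed state with parameter $\frac12\log(\Sigma_2/\Sigma_3)$ with fidelity $(1+\nu)^{-1}$
per mode, whatever its amplitude \cite{opr}. If $\nu=1$, heterodyne detection and
repreparation of coherent states give $1/2$ per mode. Any other pure Gaussian signal is
converted into a product of these by a Gaussian unitary, which maps displacements to
displacements and which Bob undoes at the end. This establishes all the claims made with
equation (\ref{main}).
\par
Notice that heralded improvements are also constrained. Take $m=1$ and coherent signals.
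Suppose that an LOCC operation on the shared state succeeds with probability $P_{\rm h}$
and then permits a worst-case fidelity $F_{\rm h}$. Using heterodyne detection upon failure
turns this into a deterministic protocol, so
\begin{equation}
P_{\rm h}\left(F_{\rm h}-\frac12\right)\le\frac1{1+\nu}-\frac12\,.
\end{equation}
This applies to photon subtraction and to any other distillation scheme acting on one copy.

\section{Twin beam vs other Gaussian sources}\label{s:source}
We finally let the source emit an arbitrary Gaussian state of $2m$ modes, with $m$ of them
sent to each party through the channels of section \ref{s:twb}. We may assume the
emitted state to be pure, since mixed Gaussian states are mixtures of pure ones. In this section
covariance matrices are normalized so that the vacuum has $\mathbf V=\mathbf 1$.
\par
By (\ref{dpm}), $4D_+D_-=(1+2n_{\rm th})(1-e^{-\Gamma t})$. After a local squeezing of each
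mode, the received state has covariance matrix
\begin{equation}
\mathbf V=e^{-\Gamma t}\,\mathbf V_0+4D_+D_-\,\mathbf 1\,,
\end{equation}
where $\mathbf V_0$ describes a pure state. Let $\nu_\infty=\min\{1,4D_+D_-\}$, with $\Gamma t>0$.
An orthogonal symplectic transformation diagonalizes $\mathbf V_0$, and hence $\mathbf V$.
The diagonal entries of $\mathbf V$ come in conjugate pairs $(u_j,v_j)$, with
$\nu_\infty\le u_j\le v_j$ and $u_jv_j\ge1$. Replace each pair by $(w_j,1/w_j)$, where
$w_j=\min\{1,u_j\}$, and transform back. We obtain the covariance matrix $\mathbf W$ of a pure
state, with
\begin{equation}\label{W}
\nu_\infty\mathbf 1\le\mathbf W\le\mathbf V\,.
\end{equation}
\par
The received state is thus a mixture of displaced copies of this pure state. The latter is
locally equivalent to a product of $m$ TWBs with parameters $\lambda_j\ge0$ \cite{botero},
and the numbers $e^{-2\lambda_j}$ are symplectic eigenvalues of the partial transpose of
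$\mathbf W$. Partial transposition preserves the lower bound in (\ref{W}), and no symplectic
eigenvalue of a positive matrix is below its smallest ordinary eigenvalue. Hence
$e^{-2\lambda_j}\ge\nu_\infty$. The Schatten norm $(1-x^2)^{1/2}(1-x^p)^{-1/p}$ of a single TWB
is nondecreasing in $x=\tanh\lambda_j$ for $p\le2$, so (\ref{mix}) holds with $\nu_\infty$ in
place of $\nu$.
\par
The bound (\ref{result}) then applies with $\nu_\infty$. Since $4\Sigma_2\Sigma_3\to4D_+D_-$
as $\lambda\to\infty$, TWBs approach it. For a completely unknown amplitude, the supremum of
the fidelity over Gaussian sources, pure signals and protocols is therefore
\begin{equation}\label{ultimate}
F_{\sup}=\left[\max\left\{\frac12\,,\;
\frac1{1+(1+2n_{\rm th})(1-e^{-\Gamma t})}\right\}\right]^m ,
\end{equation}
which is independent of the squeezing of the bath.

\section{Conclusions}\label{s:concl}
We have found the exact optimum for teleporting randomly displaced pure states with
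TWBs distributed through identical thermal or squeezed-thermal channels.
Non-Gaussian operations, two-way communication and collective processing give no
deterministic advantage over the BK scheme with suitably squeezed signals, and
non-Gaussian signals are strictly worse. Among Gaussian sources, strongly squeezed TWBs
approach the best possible value (\ref{ultimate}). The main tool, inequality (\ref{sharp}),
gives the norm of the Weyl transform for all exponents between those treated by
Lieb and those treated by Qiu and Xiong.
\par
Three cases are not settled here. For a narrow distribution of amplitudes, the bound
(\ref{result}) is valid but not tight. For unequal channels it applies whenever
(\ref{mix}) holds, but we have not shown that it can be reached. Finally, non-Gaussian
sources can remain entangled after all Gaussian ones have become separable
\cite{sabapathy,filippov}, and they are not covered by equation (\ref{ultimate}).

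\begin{thebibliography}{99}
\bibitem{bennett} C.~H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres,
W.~K. Wootters, Phys. Rev. Lett. 70 (1993) 1895.
\bibitem{bk} S.~L. Braunstein, H.~J. Kimble, Phys. Rev. Lett. 80 (1998) 869.
\bibitem{opr} S. Olivares, M.~G.~A. Paris, A.~R. Rossi, Optimized teleportation in
Gaussian noisy channels, arXiv:quant-ph/0309097.
\bibitem{caves} C.~M. Caves, K. W\'odkiewicz, Fidelity of Gaussian channels,
arXiv:quant-ph/0409063.
\bibitem{fiurasek} J. Fiur\'a\v{s}ek, Phys. Rev. A 66 (2002) 012304.
\bibitem{adesso05} G. Adesso, F. Illuminati, Phys. Rev. Lett. 95 (2005) 150503.
\bibitem{mari} A. Mari, D. Vitali, Phys. Rev. A 78 (2008) 062340.
\bibitem{liuzzo} P. Liuzzo-Scorpo, A. Mari, V. Giovannetti, G. Adesso,
Phys. Rev. Lett. 119 (2017) 120503.
\bibitem{opatrny} T. Opatrn\'y, G. Kurizki, D.-G. Welsch, Phys. Rev. A 61 (2000) 032302.
\bibitem{hammerer} K. Hammerer, M.~M. Wolf, E.~S. Polzik, J.~I. Cirac,
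Phys. Rev. Lett. 94 (2005) 150503.
\bibitem{giedke} G. Giedke, M.~M. Wolf, O. Kr\"uger, R.~F. Werner, J.~I. Cirac,
Phys. Rev. Lett. 91 (2003) 107901.
\bibitem{adesso26} G. Adesso, Optimality of Gaussian entanglement of formation,
arXiv:2608.01909.
\bibitem{gao1} Y. Gao, G. Adesso, Entanglement cost and classical capacity of multimode
Gaussian states and channels, arXiv:2611.22915.
\bibitem{depalma} G. De Palma, The Wehrl entropy has Gaussian optimizers,
Lett. Math. Phys. 108 (2018) 97.
\bibitem{gao2} Y. Gao, G. Adesso, Gaussian is all you need: R\'enyi optimizers and
optical channel simulation, arXiv:2611.33955.
\bibitem{lieb} E.~H. Lieb, J. Math. Phys. 31 (1990) 594. For several modes see also
K. Gr\"ochenig, Foundations of Time-Frequency Analysis, Birkh\"auser, 2001, Sec.~3.3.
\bibitem{qiu} H. Qiu, X. Xiong, Noncommutative sharp Hausdorff--Young inequalities,
arXiv:2609.10424.
\bibitem{janson} S. Janson, On complex hypercontractivity, J. Funct. Anal. 151 (1997) 270.
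\bibitem{potapov} D. Potapov, F. Sukochev, Fr\'echet differentiability of $S^p$ norms,
Adv. Math. 262 (2014) 436.
\bibitem{bhatia} R. Bhatia, Matrix Analysis, Springer, 1997.
\bibitem{pisier} G. Pisier, Q. Xu, Non-commutative $L^p$-spaces, in: Handbook of the
Geometry of Banach Spaces, Vol.~2, North-Holland, 2003.
\bibitem{vidal} G. Vidal, J. Mod. Opt. 47 (2000) 355.
\bibitem{gheorghiu} V. Gheorghiu, R.~B. Griffiths, Phys. Rev. A 78 (2008) 020304.
\bibitem{botero} A. Botero, B. Reznik, Phys. Rev. A 67 (2003) 052311.
\bibitem{sabapathy} K.~K. Sabapathy, J.~S. Ivan, R. Simon, Phys. Rev. Lett. 107 (2011) 130501.
\bibitem{filippov} S.~N. Filippov, M. Ziman, Phys. Rev. A 90 (2014) 010301.
\end{thebibliography}
\end{document}
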